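\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\D}{\Delta}
\newcommand{\f}{\varphi}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\rem}{\medskip\noindent{\bf Remark.} }

\title{A short proof of six bounds on coloring of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ndreca, Procacci and Scoppola gives six bounds on acyclic, star
and frugal colorings of a graph $G$ of maximum degree $\D\ge3$ and girth $g$.
We give a short proof of the whole theorem, with better bounds in every item.
For acyclic edge colorings we obtain $a'(G)\le\lceil\frac{14}{3}(\D-1)\rceil$
in general, $a'(G)\le\lceil\frac{25}{6}(\D-1)\rceil$ for $g\ge5$, and
$a'(G)\le\D+2$ for $g\ge24\D(\log\D+2)$. For vertex colorings we obtain
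$a(G)\le\lceil\frac32\D^{4/3}+5\D\rceil$,
$\chi_s(G)\le\lceil2\sqrt2\,\D^{3/2}+\D\rceil$ and
$\chi^\beta(G)\le\lceil\max\{4\D,(2\D)^{1+1/\beta}/(\beta!)^{1/\beta}\}\rceil$.
Each bound is one first moment estimate. The common tool is a form of
Rosenfeld's counting argument in which an extremal choice replaces the
induction. The only result used without proof is Vizing's theorem.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite simple graph of maximum degree $\D\ge3$ and
girth $g$, and logarithms are natural. A coloring of the vertices, or of the
edges, is \emph{proper} when adjacent vertices, or adjacent edges, have
different colors. It is \emph{acyclic} when it is proper and every cycle
carries at least three colors. A \emph{star coloring} is a proper vertex
coloring in which every path on four vertices carries at least three colors.
For an integer $\beta\ge1$, a \emph{$\beta$-frugal coloring} is a proper vertex
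coloring in which no vertex has $\beta+1$ neighbors of one color. We write
$a'(G)$, $a(G)$, $\chi_s(G)$ and $\chi^\beta(G)$ for the least number of colors
in an acyclic edge coloring, an acyclic vertex coloring, a star coloring and a
$\beta$-frugal coloring, respectively.

These parameters were bounded by means of the Lov\'asz Local Lemma in
\cite{AMR,ASZ,FRR,HMR,MNS}. Using the cluster expansion version of that lemma
\cite{BFPS}, Ndreca, Procacci and Scoppola proved the following statements
\cite[Theorem 3]{NPS}.
\begin{itemize}
\item[(a)] $a'(G)\le\lceil9.62(\D-1)\rceil$.
\item[(b)] The constant $9.62$ may be replaced by $6.42$, $5.77$ and $4.52$
when $g\ge5$, $g\ge7$ and $g\ge53$, respectively.
\item[(c)] $a'(G)\le\D+2$ when $g\ge\lceil25.84\D(\log\D+4.1)\rceil$.
\item[(d)] $a(G)\le\lceil6.59\D^{4/3}+3.3\D\rceil$.
\item[(e)] $\chi_s(G)\le\lceil4.34\D^{3/2}+1.5\D\rceil$.
\item[(f)] $\chi^\beta(G)\le\lceil\max\{k_1(\beta)\D,\,
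k_2(\beta)\D^{1+1/\beta}/(\beta!)^{1/\beta}\}\rceil$ for all $\beta\ge1$, with
decreasing functions $k_1$ and $k_2$ taking values in $[4,5.27]$ and $[2,4.92]$.
\end{itemize}

Five of the six items have since been improved. Esperet and Parreau \cite{EP}
obtained $a'(G)\le4(\D-1)$ and the leading constant $2\sqrt2$ in (e) by entropy
compression. Bernshteyn \cite{B} treated acyclic edge colorings with his Local
Cut Lemma, and finer analyses lower the constant $4$; see \cite{GKPT,KLS}.
Item (d) was improved by Sereni and Volec \cite{SV}, and then by
Gon\c{c}alves, Montassier and Pinlou \cite[Theorem 1]{GMP}, who proved
$a(G)<\frac32\D^{4/3}+5\D-14$ for $\D\ge24$. Item (f) was improved by Wanless
and Wood \cite{WW}. For (c), with its stated constants, we know of no proof
other than the original one.

The simplest of the available methods is the inductive counting argument of
Rosenfeld \cite{R}. Wanless and Wood \cite{WW} turned it into a general theorem
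and deduced bounds for star and frugal colorings in a few lines. Chuet, Cohen
and Pirot \cite{CCP} applied it to acyclic vertex colorings. Hurley and Pirot
\cite{HP} and Martinsson \cite{Ma} used it through the expected number of
colors available at an uncolored vertex. These are the closest predecessors of
the present note.

Our purpose is to prove all of (a)--(f) as simply as we can. There are three
simplifications. First, the general tool needs no induction: it is enough to
choose a set that maximizes a suitably normalized number of colorings. Second,
this tool also covers (c). We keep the recoloring scheme of Alon, Sudakov and
Zaks \cite{ASZ}, but the coupled inequalities and the numerical optimization of
\cite{NPS} reduce to $\frac12+\frac1{12}+\frac1{12}=\frac23$. Third, the proofs
of (d) in \cite{AMR,NPS,SV,GMP} select ``special'' pairs of vertices with many
common neighbors, impose extra constraints on them, and count the $4$-cycles
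that remain. We replace that whole step by the inequality $p\le\sqrt p$ for a
probability $p$. The configuration counts in (a), (b), (e) and (f) are
standard, and those in (e) and (f) are the ones used in \cite{WW}; for these
items the gain lies in the tool alone.

Section 2 contains the lemma (Theorem \ref{lem}), the coloring bounds (Theorem
\ref{main}), and their comparison with (a)--(f). Section 3 proves the bounds.

\section{The counting argument, the extremal lemma, and results}

Let $X$ be a finite set, and fix a set of $N$ colors. A \emph{partial coloring}
is a coloring of a subset of $X$. Suppose that some partial colorings are
declared \emph{good}, in such a way that the empty coloring is good and every
restriction of a good coloring is good. Let $Z(U)$ be the number of good
colorings with domain $U$. Given a good coloring $\f$ of $U$ and an element
$x\notin U$, a color is \emph{blocked} at $x$ if giving it to $x$ extends $\f$
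to a coloring that is not good.

A set $A$ of colorings of $U$ \emph{fixes $k$ elements} if there is a set
$S\subseteq U$ of size $k$ such that each member of $A$ is determined by its
restriction to $U\setminus S$. For example, the condition that $k$ given
elements have prescribed colors fixes $k$ elements. So does the condition that
$k+1$ given elements have the same color.

Rosenfeld's argument proves $Z(U\cup\{x\})\ge tZ(U)$ for all $U$ and
$x\notin U$ by induction. For existence, one well chosen $U$ suffices.

\begin{theorem}[Extremal lemma]\label{lem}
Let $t>0$, and suppose that $Z(X)=0$. Then there are $U\subset X$ with $Z(U)>0$
and $x\in X\setminus U$ such that, for a uniformly random good coloring $\f$ of
$U$,
\begin{equation}\label{fix}
\Prob(\f\in A)\le t^{-k}\quad\text{whenever $A$ fixes $k$ elements},
\end{equation}
and the number $b$ of colors blocked at $x$ satisfies
\begin{equation}\label{block}
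\EE b>N-t.
\end{equation}
\end{theorem}

\begin{proof}
Among the sets $U\subseteq X$ maximizing $Z(U)/t^{|U|}$, take a largest one.
Since $Z(\emptyset)=1$, we have $Z(U)>0$. Hence $U\ne X$, and we take any
$x\notin U$. If $A$ fixes the $k$ elements of $S$, then by restriction $A$ has
at most $Z(U\setminus S)\le t^{-k}Z(U)$ good members, which is \eqref{fix}.
Counting the good extensions to $x$ gives
$(N-\EE b)Z(U)=Z(U\cup\{x\})<tZ(U)$, which is \eqref{block}.
\end{proof}

\noindent{\bf Remark.} The two counts in this proof are those of
\cite{R,WW,HP}. The extremal choice is analogous to the usual way of passing to
a spread family in work on sunflowers; see \cite{ALWZ}.

\medskip
We can now state the coloring bounds.

\begin{theorem}\label{main}
Every graph $G$ of maximum degree $\D\ge3$ and girth $g$ satisfies the
following.
\begin{itemize}
\item[(a)] $a'(G)\le\lceil\frac{14}{3}(\D-1)\rceil$.
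\item[(b)] If $g\ge5$, then $a'(G)\le\lceil\frac{25}{6}(\D-1)\rceil$.
\item[(c)] If $g\ge24\D(\log\D+2)$, then $a'(G)\le\D+2$.
\item[(d)] $a(G)\le\lceil\frac32\D^{4/3}+5\D\rceil$.
\item[(e)] $\chi_s(G)\le\lceil2\sqrt2\,\D^{3/2}+\D\rceil$.
\item[(f)] $\chi^\beta(G)\le
\lceil\max\{4\D,\,(2\D)^{1+1/\beta}/(\beta!)^{1/\beta}\}\rceil$ for every
integer $\beta\ge1$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} Each item implies the corresponding item of \cite{NPS}.
This is immediate for (a), (c) and (e). For (b) note that $25/6<4.52$, and for
(d) that $\frac32\D^{4/3}+5\D\le6.5\D^{4/3}$. In (f) we obtain $k_1=4$ and
$k_2=2^{1+1/\beta}\in(2,4]$. These are no larger than the particular functions
used in \cite{NPS}, which for $\beta\ge2$ are
\[
\min_{\alpha>0}\frac{(1+\alpha+\alpha^{1+\beta})^2}{\alpha}
\qquad\text{and}\qquad
\Big(\min_{\alpha>0}\frac{1+\alpha+\alpha^{1+\beta}}{\alpha}\Big)^{1+1/\beta},
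\]
because $(1+\alpha)^2\ge4\alpha$ and $1+\alpha^{1+\beta}\ge\alpha$. Both of
those decreasing functions exceed $4$ at $\beta=2$, so the comparison holds at
$\beta=1$ as well.

\section{Proof of Theorem \ref{main}}

In each item we specify $X$, the good colorings, $N$ and $t$. We suppose that
$X$ has no good coloring and take $U$, $x$, $\f$ and $b$ from Theorem
\ref{lem}. We then deduce from \eqref{fix} that
\[
\EE b\le N-t,
\]
contradicting \eqref{block}. An event that refers to the color of an element
outside $U$ is understood to be empty. We write $D=\D-1$.

\subsection{Proof of item (a): acyclic edge colorings}

Let $X=E$, and call a partial coloring good if it is an acyclic coloring of the
subgraph formed by the colored edges. Put $t=2D$ and $N=\lceil14D/3\rceil$. A
color can be blocked at the edge $x$ for two reasons.

\begin{itemize}
\item[I.] It appears on an edge adjacent to $x$. There are at most $2D$ such
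colors.

\item[II.] It completes a properly two-colored cycle through $x$, of length
$2k\ge4$. At most $D^{2k-2}$ cycles of this length contain $x$, since the first
$2k-2$ steps from a fixed end of $x$ determine the cycle. Each cycle blocks at
most one color, and does so only if its other $2k-1$ edges alternate between
two colors. This condition fixes $2k-3$ edges.
\end{itemize}
By \eqref{fix},
\begin{equation}\label{edge}
\EE b\le2D+\sum_{k\ge2}\frac{D^{2k-2}}{t^{2k-3}}
=2D+\Big(\frac12+\frac18+\frac1{32}+\cdots\Big)D=\frac83D\le N-t .
\end{equation}
This proves (a). \qed

\subsection{Proof of item (b): acyclic edge colorings when $g\ge5$}

Keep the same setting, with $N=\lceil25D/6\rceil$. There are no $4$-cycles, so
the term $D/2$ disappears from \eqref{edge}, and $\EE b\le13D/6\le N-t$. \qed

\subsection{Proof of item (c): $\D+2$ colors for graphs of large girth}

By Vizing's theorem \cite{V}, every simple graph of maximum degree $\D$ has a
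proper edge coloring with $\D+1$ colors. Fix such a coloring $\psi$ of $G$. As
in \cite{ASZ}, we will give one new color to a suitable matching.

Let $X=E$, $N=4D+1$ and $t=4D+\frac13$. To distinguish them from the colors of
$\psi$, we call the $N$ colors of Theorem \ref{lem} \emph{labels}, and number
them $0,1,\dots,4D$. A partial labeling is good if the set $M$ of edges with
label $0$ has the following properties.
\begin{itemize}
\item[I.] $M$ is a matching.
\item[II.] No cycle of $G$, with consecutive edges $e_1,f_1,\dots,e_k,f_k$, has
$e_1,\dots,e_k\in M$ and $\psi(f_1)=\dots=\psi(f_k)$.
\item[III.] $M$ contains an edge of every fully labeled cycle that is
two-colored by $\psi$.
\end{itemize}
These properties are preserved under restriction. Given a good labeling of $E$,
recolor $M$ with a new color. The result is proper by I. It has no two-colored
cycle with the new color by II, and none without it by III. So it remains to
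show that $\EE b\le N-t=\frac23$.

Property I can block only the label $0$, and only if one of the at most $2D$
edges adjacent to $x$ lies in $M$. Its contribution to $\EE b$ is at most
$2D/t\le\frac12$.

Property II can also block only the label $0$. This requires a cycle as in II
with $e_1=x$ and $e_2,\dots,e_k\in M$, where $k\ge3$ because $g>4$. Traverse
the cycle from a fixed end of $x$. It is determined by the $k-1$ edges
$f_1,e_2,\dots,e_{k-1}$: the color $\psi(f_1)$ forces $f_2,\dots,f_{k-1}$ and
the edge $f_k$ at the other end of $x$, and then $e_k$ must close the cycle.
So there are at most $D^{k-1}$ candidate cycles. For each, the condition
$e_2,\dots,e_k\in M$ fixes $k-1$ edges. The contribution is therefore at most
\[
\sum_{k\ge3}(D/t)^{k-1}\le\sum_{k\ge3}4^{1-k}=\frac1{12}.
\]

Property III can block only the $4D$ nonzero labels. This requires a cycle $C$
through $x$, two-colored by $\psi$, whose other edges all have nonzero labels.
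At most $D$ cycles through $x$ are two-colored by $\psi$, since the edge
following $x$ at a fixed end determines such a cycle. Put
\[
q=\frac{4D}{t}=1-\frac1{3t}\le\exp\Big(-\frac1{12\D}\Big),
\]
where we used $t\le4\D$. Summing \eqref{fix} over the $(4D)^{|C|-1}$ nonzero
labelings of $C-x$ shows that the condition on $C$ has probability at most
$q^{|C|-1}\le q^{g-1}$. The contribution is therefore at most
\[
4D\cdot Dq^{g-1}=tDq^g\le4\D^2\exp(-2\log\D-4)=4\exp(-4)<\frac1{12}.
\]

Altogether, $\EE b\le\frac12+\frac1{12}+\frac1{12}=\frac23$. \qed

\subsection{Proof of item (d): acyclic vertex colorings}

Let $X=V$, and call a partial coloring good if it is an acyclic coloring of the
subgraph induced by the colored vertices. Put $t=\frac12\D^{4/3}$ and
$N=\lceil\frac32\D^{4/3}+5\D\rceil$. A color can be blocked at the vertex $x$
for three reasons.

\begin{itemize}
\item[I.] It appears on a neighbor of $x$. There are at most $\D$ such colors.

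\item[II.] It completes a properly two-colored $4$-cycle. Then it is the color
of a vertex $w\ne x$ such that two common neighbors of $x$ and $w$ have equal
colors. Let $p_w$ be the probability that two such neighbors exist, and let
$d_w$ be the number of common neighbors of $x$ and $w$. By \eqref{fix},
$p_w\le\binom{d_w}{2}/t$. Since also $p_w\le1$,
\[
p_w\le\sqrt{p_w}\le\frac{d_w}{\sqrt{2t}}.
\]
The sum $\sum_{w\ne x}d_w$ counts the paths with two edges starting at $x$.
Hence the expected number of these colors is at most
$\sum_{w\neq x}p_w\le\D^2/\sqrt{2t}$.

\item[III.] It completes a properly two-colored cycle of length at least $6$.
As in \cite{GMP}, we look at only six vertices of the cycle. Each of the two
directions around it gives a path $xv_1v_2v_3v_4v_5$ with
\[
\f(v_1)=\f(v_3)=\f(v_5),\qquad\f(v_2)=\f(v_4),
\]
and the blocked color is $\f(v_2)$. At most $\D^5$ paths with five edges start
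at $x$, and for each the displayed condition fixes three vertices. Every color
in question arises from at least two paths, so the expected number of these
colors is at most $\D^5/(2t^3)$.
\end{itemize}
Consequently
\[
\EE b\le\D+\frac{\D^2}{\sqrt{2t}}+\frac{\D^5}{2t^3}=\D+\D^{4/3}+4\D\le N-t .
\]
This proves (d). \qed

\subsection{Proof of item (e): star colorings}

Let $X=V$, and call a partial coloring good if it is a star coloring of the
subgraph induced by the colored vertices. Put $t=\sqrt2\,\D^{3/2}$ and
$N=\lceil2t+\D\rceil$.

At most $\D$ colors appear on neighbors of $x$. Any other blocked color is
$\f(v)$ for a path $xuvw$ with $\f(u)=\f(w)$, or $\f(w)$ for a path $uxvw$ with
$\f(u)=\f(v)$. There are at most $\D^3$ paths of each shape, and each condition
fixes one vertex. Hence $\EE b\le\D+2\D^3/t=\D+t\le N-t$. \qed

\subsection{Proof of item (f): $\beta$-frugal colorings}

Let $X=V$. Call a partial coloring good if it is proper and no vertex of $G$,
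colored or not, has $\beta+1$ neighbors of one color. Put
\[
t=\max\big\{2\D,\ (2\D^{\beta+1}/\beta!)^{1/\beta}\big\},
\qquad N=\lceil2t\rceil ,
\]
so that $N$ is the bound in (f).

At most $\D$ colors appear on neighbors of $x$. Any other blocked color is
shared by $\beta$ neighbors, other than $x$, of some neighbor of $x$. There are
at most $\D\binom{\D}{\beta}\le\D^{\beta+1}/\beta!$ candidate sets of $\beta$
vertices, and the condition that such a set has a single color fixes $\beta-1$
vertices. Hence
\[
\EE b\le\D+\frac{\D^{\beta+1}}{\beta!\,t^{\beta-1}}\le\frac t2+\frac t2\le N-t .
\]
This proves (f), and completes the proof of Theorem \ref{main}. \qed

\end{document}
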